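# On the Anomaly of Non-Abelian Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the non-abelian dual of a conformal σ-model is conformal at one loop, with no assumption on the dual dilaton. The mixed anomaly of a non-unimodular group can be cancelled exactly when a certain linear equation has a solution, and we solve this equation in every signature. Each solution is a finite-dimensional piece plus two chiral functions, so the question reduces to linear algebra in the original model. For Riemannian targets and for semisimple Wess-Zumino-Witten (WZW) models the answer has a closed form. For targets without chiral currents, unimodularity is necessary as well as sufficient. We also give examples on both sides of the criterion.

## 1. Introduction

Non-abelian duality [2] gauges an isometry algebra $\mathfrak g$ of a σ-model, imposes flatness with Lagrange multipliers $\chi_a$, and integrates out the gauge field. Gasperini, Ricci and Veneziano [3] found that the dual of a Bianchi V form of flat space is not conformal for any dilaton. Álvarez, Álvarez-Gaumé and Lozano [1] traced this to a mixed gauge and gravitational anomaly (see also [4,5]). The anomaly is proportional to
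$$n_a=\operatorname{tr}\operatorname{ad}_a=f_{ab}{}^b .$$
They concluded that conformal invariance requires $n=0$, that is, a unimodular algebra.

It is now known that $n=0$ is sufficient at one loop, and that for $n\ne0$ the dual solves the generalized supergravity equations [6] with a Killing vector built from $n$ [7,8,9]. It is also known that $n=0$ is not necessary [10]. Wulff [11] argued that the anomaly disappears when this Killing vector is null and obeys a further equation. Borsato and Wulff [12] weakened these conditions, and found both anomalous and non-anomalous deformations of $AdS_3\times S^3$. Hronek and Wulff [13] asked for the necessary condition in the case of Yang-Baxter deformations. They kept the standard dilaton and imposed the equations order by order in the deformation parameter. For symmetric spaces with $g+B$ invertible, they recovered unimodularity when the $R$-matrix has rank below eight.

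A non-zero anomaly may thus be removable by a change of dilaton. The works above test particular dilatons or particular backgrounds. To our knowledge no necessary and sufficient condition is available for a general model with an arbitrary dual dilaton. We derive one here and express it in terms of the original model. It allows any signature, torsion, isotropy, and the cocycle that produces Yang-Baxter deformations.

The paper is organized as follows. In section two we place both models on a common space. In section three we reduce the problem to a linear equation. This step reformulates known results, mainly [9]. Section four contains our main result, the general solution of that equation. In section five we obtain closed formulae, and in section six we treat WZW models. Section seven contains examples, and section eight the conclusions.

## 2. Duality transformations and lifted solutions

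All statements are local. The target $M$ is a $d$-dimensional ball, and the background and gauging data are real analytic. The metric has any signature, and $H=dB$. The lagrangian and the connections with torsion are
$$L_0=(g_{ij}+B_{ij})\partial_+\phi^i\partial_-\phi^j,\qquad g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z).\tag{2.1}$$
We have $\nabla^-_XY-\nabla^+_YX=[X,Y]$. The equation of motion can be written as $\nabla^+_{\partial_-\phi}\partial_+\phi=0$ or as $\nabla^-_{\partial_+\phi}\partial_-\phi=0$. Put
$$\begin{aligned}
(\beta_\Phi)_{ij}&=R_{ij}-\tfrac14H_{ikl}H_j{}^{kl}-\tfrac12\nabla^kH_{kij}+2\nabla_i\nabla_j\Phi+H_{ijk}\nabla^k\Phi,\\
S_\Phi&=R-\tfrac1{12}H^2+4\nabla^2\Phi-4(\nabla\Phi)^2 .
\end{aligned}\tag{2.2}$$
We call the model *conformal* if $\beta_\Phi=0$ for some $\Phi$. Then $S_\Phi$ is constant and the central charge is $d-\frac32\alpha'S_\Phi$ [14].

Let $\xi_a$, $a=1,\dots,r$, be linearly independent Killing fields with $[\xi_a,\xi_b]=f_{ab}{}^c\xi_c$ and $\xi_a\Phi=0$. The action need not be free. Gauging requires one-forms $v_a$ with [15]
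$$dv_a=\iota_{\xi_a}H,\qquad \mathcal L_{\xi_a}v_b=f_{ab}{}^cv_c,\qquad v_a(\xi_b)+v_b(\xi_a)=0.\tag{2.3}$$
If $B$ is invariant one may take $v_a=-\iota_{\xi_a}B$. We also allow a constant two-cocycle $\omega_{ab}$ of $\mathfrak g$. Ordinary duality has $\omega=0$, and an invertible $\omega$ gives the homogeneous Yang-Baxter deformations [7,16].

Define $\theta^\pm_a=v_a\pm\xi_a^\flat$, where $\flat$ lowers the index. The Killing equation and (2.3) give
$$g(\nabla^\pm_X\xi_a,Y)=\mp\tfrac12d\theta_a^\mp(X,Y),\qquad(\nabla^+_Y\theta^+_a)(X)=(\nabla^-_X\theta^-_a)(Y).\tag{2.4}$$
The second identity expresses conservation of the Noether currents.

We work on $P=M\times\mathfrak g^*$, with coordinates $(\phi^i,\chi_a)$ and $\partial^a=\partial/\partial\chi_a$. Set
$$\Theta^\pm_a=d\chi_a-\theta_a^\pm,\qquad\hat\xi_a=\xi_a+(f_{ab}{}^c\chi_c+\omega_{ab})\partial^b .\tag{2.5}$$
Then $[\hat\xi_a,\hat\xi_b]=f_{ab}{}^c\hat\xi_c$ and $\mathcal L_{\hat\xi_a}\Theta_b^\pm=f_{ab}{}^c\Theta^\pm_c$. We define
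$$Q_{ab}=\Theta^-_a(\hat\xi_b)=-\Theta_b^+(\hat\xi_a)=g(\xi_a,\xi_b)-v_a(\xi_b)-f_{ab}{}^c\chi_c-\omega_{ab}.\tag{2.6}$$
Up to conventions, the gauged lagrangian of [1] is
$$L=L_0+A_-^a\Theta_a^+(\partial_+)-A_+^a\Theta^-_a(\partial_-)+A_+^aQ_{ab}A_-^b .\tag{2.7}$$
We assume $\det Q\not\equiv0$ and stay away from its zeros. Eliminating $A$ gives
$$\tilde L=L_0+\Theta^+_b(\partial_+)\,(Q^{-1})^{ba}\,\Theta^-_a(\partial_-).\tag{2.8}$$
This is invariant, up to a total derivative, under the gauge transformations generated by the $\hat\xi_a$. It defines the dual model on their local orbit space $\tilde M$.

Let $\mathcal C_\pm\subset TP$ be the common kernel of the forms $\Theta^\pm_a$. For vector fields $X,Y$ on $M$, which may depend on $\chi$, define
$$\begin{gathered}X_\pm=X+\theta^\pm_a(X)\partial^a\in\mathcal C_\pm,\\ D^+_YX=\nabla^+_YX+\theta^-_a(Y)\partial^aX,\qquad D^-_XY=\nabla^-_XY+\theta^+_a(X)\partial^aY.\end{gathered}\tag{2.9}$$
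Thus $D^+$ differentiates along $\mathcal C_-$, and $D^-$ along $\mathcal C_+$. The second identity in (2.4) gives
$$[X_+,Y_-]=(D^-_XY)_--(D^+_YX)_+ .\tag{2.10}$$

Since $Q$ is invertible, each of $\mathcal C_\pm$ projects isomorphically onto $T\tilde M$. These projections are isometries, because the last term of (2.8) vanishes on $\mathcal C_\pm$. For $\hat\xi$-invariant $X$ and $Y$, write $\tilde X$ and $\tilde Y$ for the projections of $X_+$ and $Y_-$.

We claim that $(D^+_YX)_+$ projects to $\tilde\nabla^+_{\tilde Y}\tilde X$, and that $(D^-_XY)_-$ projects to $\tilde\nabla^-_{\tilde X}\tilde Y$. By current conservation, a solution of the original model lifts to a surface in $P$ with $\Theta^\pm_a(\partial_\pm)=0$, as in [17]. Both factors in the last term of (2.8) vanish on this surface, so it projects to a solution of the dual model. Applying $\partial_-$ to $g(X,\partial_+\phi)=\tilde g(\tilde X,\partial_+\tilde\phi)$ and using both equations of motion gives
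$$g(D^+_{\partial_-\phi}X,\partial_+\phi)=\tilde g(\tilde\nabla^+_{\partial_-\tilde\phi}\tilde X,\partial_+\tilde\phi).$$
The values of $\chi$ and $\partial_\pm\phi$ at one point are arbitrary, so the first claim follows. The second is proved in the same way.

## 3. The mixed anomaly and the dual dilaton

For a function $h$ on $P$, define its two gradients $k_\pm$ and its Hessian by
$$\begin{gathered}g(k_\pm,X)=X_\pm h,\\ \mathcal Hh(X,Y)=Y_-X_+h-(D^+_YX)_+h=g(D^+_Yk_+,X)=g(D^-_Xk_-,Y).\end{gathered}\tag{3.1}$$
The last equality uses (2.10). Note that $k_+-k_-=2\xi_a\partial^ah$.

We call $h$ *harmonic* if $\mathcal Hh=0$. This means that $\partial_+\partial_-h=0$ on every lifted solution. We say that $h$ has *weight* $\nu$ if $\hat\xi_ah=\nu_a$ with constant $\nu_a$. The aim of this section is the following statement.

**Result A.** *Every function $\tilde\Phi$ on $\tilde M$ can be written uniquely as*
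$$\tilde\Phi=\Phi+h-\tfrac12\log|\det Q|\tag{3.2}$$
*with $h$ of weight $n$, and every $h$ of weight $n$ arises in this way. Moreover*
$$\tilde\beta_{\tilde\Phi}(\tilde X,\tilde Y)=\beta_\Phi(X,Y)+2\mathcal Hh(X,Y).\tag{3.3}$$
*Hence, if $\beta_\Phi=0$, the dual is conformal if and only if there is a harmonic function of weight $n$.*

Both indices of $Q$ transform in the adjoint representation, so $\hat\xi_a\log|\det Q|=2n_a$. This proves the first statement. It also shows how the anomaly of [1] appears here: the usual dilaton, with $h=0$, is not gauge invariant unless $n=0$.

To prove (3.3) we adapt a formula of Ševera and Valach [9]. For a function $\Psi$ on $P$ put $\Omega=e^{-2\Psi}\mathrm{vol}_g\wedge d^r\chi$, and define $\operatorname{div}_\Psi X$ by $\mathcal L_{X_+}\Omega=(\operatorname{div}_\Psi X)\,\Omega$. Consider
$$\mathcal B(X,Y)=\operatorname{div}_\Psi(D^+_YX)-Y_-(\operatorname{div}_\Psi X)-\operatorname{tr}\big(Z\mapsto D^+_{D^-_ZY}X\big).\tag{3.4}$$
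Under $Y\to fY$ the derivatives of $f$ cancel between the first and third terms. Under $X\to fX$ they combine into $([X_+,Y_-]-(D_X^-Y)_-+(D^+_YX)_+)f$, which vanishes by (2.10). So $\mathcal B$ is a tensor, and we may evaluate it in two ways.

First take $X,Y$ independent of $\chi$. The curvature of $\nabla^+$ is
$$R^+(Z,Y)X=\nabla^+_Z\nabla^+_YX-\big(\nabla_Y^+(\nabla^+X)\big)(Z)-\nabla^+_{\nabla^-_ZY}X .$$
Its trace over $Z$ is (3.4) with $\Psi=0$, and it equals the first three terms of $\beta_\Phi(X,Y)$. Restoring $\Psi$ adds $2\mathcal H\Psi$. For $\Psi=\Phi+h$ we obtain $\mathcal B=\beta_\Phi+2\mathcal Hh$.

Next take $X,Y$ invariant. We have $\mathrm{vol}_g\wedge d^r\chi=\mathrm{vol}_g\wedge\Theta^-_1\wedge\dots\wedge\Theta^-_r$. Evaluating this on the $\hat\xi_a$ and an orthonormal frame of $\mathcal C_-$ gives
$$\iota_{\hat\xi_1}\cdots\iota_{\hat\xi_r}\Omega=\pm e^{-2\Psi}|\det Q|\,\mathrm{vol}_{\tilde g}=\pm e^{-2\tilde\Phi}\mathrm{vol}_{\tilde g}.\tag{3.5}$$
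Since $X_+$ commutes with the $\hat\xi_a$, it follows that $\operatorname{div}_\Psi X$ is the divergence of $\tilde X$ for the measure $e^{-2\tilde\Phi}\mathrm{vol}_{\tilde g}$. The connections agree by section two. Every term of (3.4) is therefore the corresponding term on $\tilde M$, and $\mathcal B=\tilde\beta_{\tilde\Phi}$. This proves Result A.

When $\mathfrak g$ acts locally freely on $M$ we can also find the central charge. Choose an invariant orthonormal frame $e_\alpha$ on $M$, and define
$$F_\alpha=\operatorname{div}_\Phi e_\alpha,\qquad g(Z_{\alpha\beta},Y)=g(\nabla^+_Ye_\alpha,e_\beta),\qquad[e_\alpha,e_\beta]=C_{\alpha\beta}{}^\gamma e_\gamma-Z_{\alpha\beta}.$$
The frame expression for the generalized scalar curvature [9] reads
$$S_\Phi=-2e^\alpha F_\alpha-F^\alpha F_\alpha+\tfrac16C_{\alpha\beta\gamma}C^{\alpha\beta\gamma}-\tfrac12g(Z_{\alpha\beta},Z^{\alpha\beta}).\tag{3.6}$$
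Invariance of the frame and (2.4) give $2g(\xi_a,Z_{\alpha\beta})=d\theta^+_a(e_\alpha,e_\beta)$. Hence $[e_{\alpha+},e_{\beta+}]=C_{\alpha\beta}{}^\gamma e_{\gamma+}-(Z_{\alpha\beta})_-$ on $P$. So $C$ and $Z$ are the same in both models, while $\tilde F_\alpha=F_\alpha-2g(k_+,e_\alpha)$. We obtain
$$\tilde S_{\tilde\Phi}=S_\Phi+4\operatorname{div}_\Phi k_+-4g(k_+,k_+).\tag{3.7}$$

Two extensions are immediate. If $\xi_a\Phi=m_a$ are non-zero constants, one replaces $n$ by $n-m$. If the field equation is $\beta_\Phi=T$, and the duality carries the source $T$ to $\tilde M$ by the projections of $\mathcal C_\pm$, then the dual equation again holds exactly when $h$ is harmonic.

## 4. Harmonic functions and chiral currents

Let $\mathfrak k_\pm$ be the space of $\nabla^\pm$-parallel vector fields on $M$. These are the chiral currents $g(k,\partial_\pm\phi)$ of the original model. Let $\mathfrak g_\pm=\mathfrak g\cap\mathfrak k_\pm$. They are ideals of $\mathfrak g$, of dimensions $r_\pm$. Choose a basis of $\mathfrak g$ in which $\mathfrak g_\pm$ is spanned by the generators with $a\in I_\pm$.

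By (2.4), $\mathfrak g_\pm$ consists of the elements for which $\theta^\mp$ is closed. We can therefore define functions $y^\pm_a$ on $P$ by
$$dy^\pm_a=\Theta^\mp_a,\qquad a\in I_\pm .\tag{4.1}$$
They satisfy $X_\mp y_a^\pm=0$ and $X_\pm y^\pm_a=\pm2g(\xi_a,X)$. A non-zero parallel field vanishes nowhere, so all the $dy^+_a$ and $dy^-_a$ together are linearly independent. Every function $F^+(y^+)+F^-(y^-)$ is harmonic.

Since $\hat\xi_ay_b^\pm=f_{ab}{}^cy_c^\pm+\text{const}$, the algebra acts on each $y$-space by affine vector fields. We call a family of polynomials $c_a(y)$ on one of these spaces *admissible* if
$$\hat\xi_ac_b-\hat\xi_bc_a=f_{ab}{}^cc_c,\qquad\lambda^ac_a=0\ \text{ whenever }\ \lambda^a\hat\xi_a=0,\tag{4.2}$$
where the $\lambda^a(y)$ are polynomials. The second condition says that $c$ vanishes on the stabilizer of a generic point.

**Result B.** *Let $N=d+r-r_+-r_-$. Modulo functions $F^+(y^+)+F^-(y^-)$, the harmonic functions form a space of dimension at most $N$. A harmonic function of weight $\nu$ exists on some open set if and only if*
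$$\hat\xi_ah_0+c_a^+(y^+)+c^-_a(y^-)=\nu_a\tag{4.3}$$
*has a solution with $c^\pm$ admissible and $h_0$ a harmonic polynomial in $\chi$, of degree at most $N$ in each $\chi_a$. In that case such a function exists near every generic point of $P$.*

The proof has four steps. We work with germs at a point of $P$, and write $\partial_\eta=\eta_a\partial^a$ for $\eta\in\mathfrak g^*$. Statements made for one sign also hold for the other.

**(i) Dependence on the non-chiral multipliers.** Suppose that $D^+w=0$. Then $w$ is annihilated by
$$[D^+_X,D^+_Y]-D^+_{[X,Y]}=R^+(X,Y)+d\theta^-_a(X,Y)\,\partial^a ,\tag{4.4}$$
and by the repeated commutators of (4.4) with the $D^+_Z$. Take $X,Y,Z$ to be coordinate fields. All these operators have the form $\eta_a(\phi)\partial^a+A(\phi)$, where $\eta_a$ runs through the derivatives of the components of $d\theta_a^-$.

By analyticity, the values of these $\eta$ at any point span the annihilator $\mathfrak g_+^\perp$ of $\mathfrak g_+$. Taking linear combinations, we find
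$$\partial_\eta w=A^+_\eta(\phi)\,w\qquad\text{for all }\eta\in\mathfrak g_+^\perp .\tag{4.5}$$
The matrices $A_\eta^+$ do not depend on $w$ or $\chi$. Choosing $w\in\mathfrak k_+$ shows that they annihilate $\mathfrak k_+$.

The same argument applies to functions, with $A=0$. A function that is constant along $\mathcal C_-$ is thus a function of $y^+$.

The argument also shows that the brackets of $\mathcal C_-$ contain every $\partial_\eta$ with $\eta\in\mathfrak g_+^\perp$. The vectors $X_+-X_-=2g(\xi_a,X)\partial^a$ supply the remaining directions in $\mathfrak g^*$. So $\mathcal C_+$, $\mathcal C_-$ and their brackets span $TP$. By the Chow-Rashevskii theorem, nearby points can be joined by short chains of curves tangent to $\mathcal C_+$ or $\mathcal C_-$.

**(ii) Finite dimension.** Let $h$ be harmonic. The class of $dh$ modulo the $dy_a^-$ is specified by $k_+$ and by the $\partial_\eta h$ with $\eta\in\mathfrak g_-^\perp$. Along $\mathcal C_-$ these quantities obey
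$$D^+_Yk_+=0,\qquad Y_-(\partial_\eta h)=g(\partial_\eta k_-,Y)=g\big(A^-_\eta(k_+-2\xi_a\partial^ah),Y\big).\tag{4.6}$$
The terms with $a\in I_-$ drop out, because $A_\eta^-$ annihilates $\mathfrak k_-$. So (4.6) is a closed, linear, homogeneous system of ordinary differential equations along each curve tangent to $\mathcal C_-$.

Suppose that $dh$ lies in the span of the $dy^+_a$ and $dy_a^-$ at one point of such a curve. Subtract from $h$ a constant combination of the harmonic functions $y^+_a$, so that the initial data of (4.6) vanish. By uniqueness, $dh$ stays in that span along the whole curve. The same holds along $\mathcal C_+$. By step (i),
$$dh=\alpha^ady^+_a+\gamma^ady^-_a$$
on a whole neighbourhood.

Here $k_+=2\alpha^a\xi_a$, so $D^+k_+=0$ makes $\alpha$ a function of $y^+$. Likewise $\gamma$ is a function of $y^-$. The two terms of $dh$ are then separately closed, and $h=F^+(y^+)+F^-(y^-)$.

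We have shown that the quotient $V$ of the harmonic germs by these sums embeds in the cotangent space at one point, modulo the $dy^\pm_a$. Hence $\dim V\le N$.

**(iii) Normal form.** Each $\partial^a$ commutes with $\mathcal H$ and acts on $V$. Let $q_a$ be its characteristic polynomial. For harmonic $h$ we have
$$q_a(\partial^a)h=u^+_a(y^+)+u^-_a(y^-),$$
with no sum over $a$ in this step. The function $q_b(\partial^b)u^+_a-q_a(\partial^a)u^+_b$ is minus the corresponding function of $y^-$, so both are constant.

Put $p_a(x)=xq_a(x)$ and $U^\pm_a=\partial^au_a^\pm$. Then $p_b(\partial^b)U_a^\pm=p_a(\partial^a)U^\pm_b$, and $U^\pm_a=0$ for $a\notin I_\pm$. The equations $p_a(\partial^a)F^\pm=U^\pm_a$ for $F^\pm(y^\pm)$ are therefore compatible ordinary differential equations with constant coefficients, each in its own variable. They can be solved one after another by variation of constants.

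The difference $h-F^+-F^-$ is annihilated by every $p_a(\partial^a)$. Hence
$$h=F^+(y^+)+F^-(y^-)+\sum_\mu e^{\mu^a\chi_a}h_\mu(\phi,\chi),\tag{4.7}$$
where the sum is over finitely many complex $\mu$ and each $h_\mu$ is polynomial in $\chi$. The coefficients of $\mathcal H$ do not depend on $\chi$, so every term is separately harmonic. The term $h_0$ is real, and has degree at most $N$ in each $\chi_a$.

**(iv) The weight.** Suppose now that $h$ has weight $\nu$, and put $G^\pm_a=\hat\xi_aF^\pm$, a function of $y^\pm$. The fields $\hat\xi_a$ are affine in $\chi$, so they preserve each exponent in (4.7). Hence $G^+_a+G^-_a$ is an exponential polynomial in $\chi$.

Applying $X_+$ removes $G_a^-$ and gives $2g(\xi_b,X)\,\partial G^+_a/\partial y^+_b$. The $\xi_b$ with $b\in I_+$ are pointwise independent. So the gradient of $G^+_a$ is an exponential polynomial, and then so is $G^+_a$. The same holds for $G^-_a$.

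Let $c_a^\pm$ be the part of $G^\pm_a$ with exponent zero. The family $G^\pm$ satisfies (4.2), since it has the form $\hat\xi_aF^\pm$. Distinct exponentials are linearly independent over the polynomials, so $c^\pm$ satisfies (4.2) as well. The part of $\hat\xi_ah=\nu_a$ with exponent zero is (4.3).

Conversely, let $c^\pm$ be admissible. Consider a point of $y^\pm$-space where the $\hat\xi_a$ have maximal rank. By Cramer's rule, the polynomial relations in (4.2) span all relations among the $\hat\xi_a$ near that point. Adjoin a coordinate $F$. The fields $\hat\xi_a+c^\pm_a\partial_F$ then span an involutive distribution of constant rank that does not contain $\partial_F$. The Frobenius theorem gives a function $F^\pm$ with $\hat\xi_aF^\pm=c_a^\pm$. The function $h_0+F^++F^-$ is harmonic of weight $\nu$.

It remains to note that $h_0$ is defined on all of $P$. The coefficients of $h_0$ and of its gradient $k_+$, as polynomials in $\chi$, obey
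$$d_\phi h_0=k_+^\flat-\theta^+_a\partial^ah_0,\qquad\nabla^+k_+=-\theta^-_a\,\partial^ak_+ .\tag{4.8}$$
These are the equations of parallel transport for an analytic connection on a bundle of finite rank over the ball $M$. Their local solutions therefore extend to $M$. This completes the proof of Result B.

The solutions of (4.8) correspond to the common kernel, at one point, of the curvature of this connection and its covariant derivatives. Step (iv) also shows that $\deg c^\pm\le\deg h_0+1$. Equation (4.3) is thus a linear problem in finitely many unknowns. Together with Result A, it decides whether the dual is conformal, and it uses only the original model.

## 5. The condition in closed form

Take $k_\pm\in\mathfrak k_\pm$ and $\zeta\in\mathfrak g$ with $k_+-k_-=2\xi_\zeta$. Since $dk_\pm^\flat=\pm\iota_{k_\pm}H$, the one-form $\frac12(k_++k_-)^\flat-v_\zeta$ is closed. Define
$$\ell=\zeta^a\chi_a+\ell_0(\phi),\qquad d\ell_0=\tfrac12(k_++k_-)^\flat-v_\zeta .\tag{5.1}$$
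The gradients of $\ell$ are $k_\pm$, so $\ell$ is harmonic. Every harmonic function with constant $\partial^ah$ has this form. The function $\ell$ has weight $n$ exactly when
$$\zeta\ \text{is central in }\mathfrak g,\qquad n_a=\tfrac12g(k_++k_-,\xi_a)-v_\zeta(\xi_a)+\omega_{ab}\zeta^b .\tag{5.2}$$
So if $\beta_\Phi=0$, a solution $(k_+,k_-,\zeta)$ of (5.2) always gives a conformal dual. The aim of this section is to prove the converse in two broad classes.

**Result C.** *Let $\beta_\Phi=0$.*

1. *Suppose that neither $\mathfrak k_+$ nor $\mathfrak k_-$ contains a non-zero null vector, as is the case for every Riemannian target. Then the dual is conformal if and only if (5.2) has a solution.*
2. *Suppose that $g$ is non-degenerate on $\mathfrak k_+$ and on $\mathfrak k_-$, and that $\mathfrak g_+\cap\mathfrak g_-=0$. Then $h_0$ in (4.3) can be taken of the form (5.1). If moreover $\mathfrak g_+=\mathfrak g_-=0$, the dual is conformal if and only if (5.2) has a solution.*

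For the first part, let $h=h_0+F^++F^-$ be the function of weight $n$ constructed in step (iv). The metric is definite and ad-invariant on $\mathfrak g_+$, so $\mathfrak g_+$ is the sum of an abelian and a semisimple algebra. By Whitehead's lemma, the affine action of the semisimple part on $y^+$-space has a fixed point. However,
$$\lambda^a\lambda^b\,\hat\xi_ay_b^+=g(\xi_\lambda,\xi_\lambda)\neq0$$
everywhere, for each non-zero $\lambda\in\mathfrak g_+$. Hence $\mathfrak g_+$ is abelian.

The matrix $\hat\xi_ay^+_b$ with $a,b\in I_+$ is then constant and invertible. The equations $\hat\xi_aF^+=c^+_a$ show that $F^+$ is a polynomial, and the same holds for $F^-$. So $h$ and its gradients $k_\pm$ are polynomial in $\chi$.

The form $dh$ is $\hat\xi$-invariant, and $D^+k_+=0$. Hence $g(k_+,k_+)$ is constant along the orbits and along $\mathcal C_-$. These directions span $TP$, so it is constant. Suppose that $k_+$ had positive degree in $\chi$, and let $w$ be its leading homogeneous part. Then $g(w,w)=0$. By the second equation in (4.8), $w\in\mathfrak k_+$ for each $\chi$. The hypothesis forces $w=0$, a contradiction.

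So $k_+$ is independent of $\chi$, and so is $k_-$. Both gradients of $\partial^ah$ vanish, and by step (i) $\partial^ah$ is constant. Thus $h$ has the form (5.1), and (5.2) holds.

For the second part, let $k_+$ be the gradient of $h_0$. We claim that $\partial_\eta k_+=0$ for all $\eta\in\mathfrak g_+^\perp$. If not, repeated differentiation along $\mathfrak g_+^\perp$ gives a $D^+$-parallel field $w$ with two properties. Some $u=\partial_\eta w$ is non-zero, and all second derivatives of $w$ along $\mathfrak g_+^\perp$ vanish.

The field $u$ then depends only on $\phi$ and $y^+$, and for each $y^+$ it is an element of $\mathfrak k_+$. For $k\in\mathfrak k_+$, the function $g(w,k)$ is constant along $\mathcal C_-$, so it depends only on $y^+$. Hence $g(u,k)=0$ for all $k\in\mathfrak k_+$. Non-degeneracy gives $u=0$, a contradiction.

It follows that $\partial^ah_0$ is a function of $y^-$ for $a\notin I_+$. In the same way it is a function of $y^+$ for $a\notin I_-$. Since $I_+$ and $I_-$ are disjoint, the derivatives with $a\in I_\pm$ form the gradient of a polynomial in $y^\pm$, and the other derivatives are constant. Subtracting these two polynomials from $h_0$ leaves a function of the form (5.1), and changes $c^\pm$ by admissible families. If $\mathfrak g_\pm=0$, the second condition in (4.2) gives $c^\pm=0$. This proves Result C.

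We add some consequences and remarks.

*No chiral currents.* If $\mathfrak k_+=\mathfrak k_-=0$, then (5.2) reads $n=0$. For these models the condition of [1] is necessary and sufficient, for every dilaton, every choice of $v_a$ and every cocycle.

The proof of necessity did not use the field equations, so it applies with sources. In type II theory, the standard rule [18] preserves the components of the Ramond-Ramond bispinor $e^\Phi F$ in the frames of $\mathcal C_\pm$. It therefore preserves the source $T$. Since $AdS_5\times S^5$ has no parallel vector, no dilaton turns its dual with respect to a non-unimodular bosonic algebra into a supergravity solution with that bispinor. This includes the Yang-Baxter deformations of every rank.

*Flat directions.* The case $\zeta=0$ of (5.2) is a flat direction which $\mathfrak g$ translates by the amount $n_a$. The function $h$ is then a linear dilaton of the original model. Non-invariant dilatons of this kind are familiar from Poisson-Lie plurality [19].

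*Invertible cocycles.* If $\omega$ is invertible, the last term of (5.2) cannot cancel the anomaly by itself. Indeed, suppose that $n=\omega(\cdot,\zeta)$ with $\zeta$ central, and that $n(t)\ne0$ for some $t\in\mathfrak g$. The algebra $\mathfrak h=\ker n/\mathbb R\zeta$ is unimodular, and $\omega$ descends to a symplectic form $\omega_0$ on it. The element $t$ acts on $\mathfrak h$ with trace $n(t)$.

In Lie algebra cochains, $\mathcal L_t^2\omega=d(\mathcal L_t\iota_t\omega)$, and $\mathcal L_t\iota_t\omega$ vanishes on $\zeta$. So $\mathcal L_t^2$ annihilates the class $[\omega_0]$, and $\mathcal L_t$ acts nilpotently on its top power. That top class is non-zero because $\mathfrak h$ is unimodular, and $\mathcal L_t$ multiplies it by $-n(t)$. This is a contradiction. This algebraic statement is the step that was checked in [13] only for rank below eight.

## 6. Duals of WZW models

Consider the WZW model of a semisimple group, and any anomaly free subalgebra $\mathfrak g$ of its left and right symmetries. Each generator splits uniquely as $\xi_a=\xi_a^++\xi_a^-$ with $\xi^\pm_a\in\mathfrak k_\pm$. The standard gauging has $v_a=(\xi_a^+-\xi_a^-)^\flat$ and $\omega=0$. The ideals $\mathfrak g_\pm$ consist of the generators that act on one side only.

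**Result D.** *For the standard gauging, the dual is conformal if and only if*
$$n=\nu^++\nu^- ,\tag{6.1}$$
*where $\nu^\pm\in\mathfrak g^*$ vanishes on $[\mathfrak g,\mathfrak g]$ and on the stabilizer in $\mathfrak g$ of every generic point of $\mathfrak g_\pm^*$.*

The metric is non-degenerate on $\mathfrak k_\pm$, and $\mathfrak k_+\cap\mathfrak k_-=0$. So the second part of Result C applies. Since $\theta^\pm_a=\pm2\xi_a^{\pm\flat}$, we may take $y^\pm_a=\chi_a$. In (5.1) we must have $k_\pm=\pm2\xi^\pm_\zeta$, so $\ell=\zeta^a\chi_a$ up to a constant.

The action of $\mathfrak g$ on $\chi$ is linear. Equations (4.2) and (4.3) therefore split according to the degree in $\chi$. In degree zero they give (6.1), with $\nu^\pm=c^\pm(0)$. Conversely, (6.1) solves (4.3) with $h_0=0$ and $c^\pm=\nu^\pm$. This proves Result D.

For the vector gaugings studied in [1] we have $\mathfrak g_\pm=0$, so the stabilizers are all of $\mathfrak g$. The dual is then conformal if and only if $\mathfrak g$ is unimodular.

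Asymmetric gaugings behave differently. In $SL(2,\mathbb R)$ take generators with $[t,e]=e$. Let $t$ act as a vector symmetry, and let $e$ act on the left only. Then $n(t)=1$, the generic stabilizer is $\mathbb Re$, and $h=\log|\chi_e|$ gives a conformal dual.

One case can be settled for any target, any $v_a$ and any $\omega$. If $\mathfrak g=\mathfrak g_+$, then $Q_{ab}=\hat\xi_by^+_a$ is a function of $y^+$. So $h=\frac12\log|\det Q|$ is harmonic of weight $n$. A purely chiral algebra therefore always gives a conformal dual, with $\tilde\Phi=\Phi$. This agrees with the known $AdS_3$ examples [12,20].

## 7. Duals of cosmologies and Euclidean black holes

Let $M$ be flat with $H=0$, and let $\mathfrak g$ be any subalgebra of the Lorentz algebra. Then $\mathfrak k_\pm$ consists of the constant vectors, and $\mathfrak g_\pm=0$. In (5.2), $\xi_\zeta$ would be a translation, so $\zeta=0$. The remaining condition $n_a=g(k,\xi_a)$ equates a constant with a linear function. By Result C, no non-unimodular subalgebra has a conformal dual. The example of [3] is one instance.

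Now add a line to that example, and let the dilation translate it by an amount $s\neq0$:
$$\begin{gathered}ds^2=-dt^2+t^2\big(dx^2+e^{-2x}(dy^2+dz^2)\big)+dw^2,\\ \xi_0=\partial_x+y\partial_y+z\partial_z+s\,\partial_w,\qquad\xi_1=\partial_y,\qquad\xi_2=\partial_z .\end{gathered}\tag{7.1}$$
Take $v=0$, $\omega=0$ and $\Phi=0$. The algebra is still Bianchi V, with $n=(-2,0,0)$. Condition (5.2) is solved by $\zeta=0$ and $k_\pm=-(2/s)\partial_w$.

In the gauge $x=y=z=0$, the dual is (2.8) with $\Theta^\pm=(d\chi_0\mp s\,dw,\ d\chi_1,\ d\chi_2)$ and
$$Q=\begin{pmatrix}t^2+s^2&\chi_1&\chi_2\\-\chi_1&t^2&0\\-\chi_2&0&t^2\end{pmatrix}.$$
It is conformal with the dilaton
$$\tilde\Phi=-\frac{2w}s-\frac12\log\Big[t^2\big(t^2(t^2+s^2)+\chi_1^2+\chi_2^2\big)\Big],\tag{7.2}$$
and (3.7) gives $\tilde S=-16/s^2$.

This can be checked by dualizing in stages. Abelian duality along $y$ and $z$ produces the dilaton $2x-2\log t$. Adding the linear dilaton $-2w/s$ makes it invariant under $\xi_0$, and a further abelian duality then applies.

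For a Riemannian example, take the Euclidean black hole with hyperbolic horizon,
$$ds^2_{M_4}=U\,d\tau^2+U^{-1}d\rho^2+\rho^2(dx^2+e^{-2x}dy^2),\qquad U=\frac{2m}\rho-1>0 .\tag{7.3}$$
It is Ricci flat and not flat, so it has no parallel vector. Its dual with respect to $\partial_x+y\partial_y$ and $\partial_y$ is therefore never conformal.

Consider instead $M_4\times S^3$, with
$$ds^2_{S^3}=d\vartheta^2+\cos^2\!\vartheta\,d\alpha^2+\sin^2\!\vartheta\,d\gamma^2,\qquad B=(\cos^2\!\vartheta-b)\,d\alpha\wedge d\gamma .\tag{7.4}$$
Dualize with $v_a=-\iota_{\xi_a}B$ and $\omega=0$ along
$$\xi_0=\partial_x+y\partial_y+s\,\partial_\alpha,\qquad\xi_1=\partial_y,\qquad\xi_2=\partial_\gamma .$$
Here $n=(-1,0,0)$, and the centre is spanned by $\xi_2$. For $\xi_\zeta=\kappa\,\xi_2$ we must have $k_\pm=\kappa(\partial_\alpha\pm\partial_\gamma)$. The right-hand side of (5.2) is then $(\kappa sb,0,0)$.

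The dual is thus conformal if and only if $sb\neq0$. This target has no flat direction, so the terms with $\zeta\ne0$ in (5.2) cannot be omitted.

## 8. Conclusions and outlook

We have found the necessary and sufficient condition for non-abelian duality to preserve conformal invariance at one loop. The anomaly of [1] can be cancelled only with the help of chiral currents of the original model, and (4.3) lists all the ways in which this happens. The condition becomes (5.2) for Riemannian targets and (6.1) for the standard gaugings of semisimple WZW models. Our results are local and concern ordinary dilatons. We have not considered counterterms that depend on a dual coordinate [21]. Several questions remain.

1. A failure at one loop cannot be repaired by higher orders in $\alpha'$. We have not examined whether the conformal duals found here extend to higher orders.
2. For targets outside the hypotheses of Result C, such as many plane waves, Result B gives a finite computation but not a closed formula.
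3. With Ramond-Ramond fields we have only a necessary condition, since their own field equations must also be imposed.
4. The central charge formula (3.7) was proved only for locally free actions.
5. Step (iii) uses the commutativity of translations in $\chi$. An extension to Poisson-Lie duality would need a different argument at that point.
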